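\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent\textbf{Proof.\ \ }}{\quad$\blacksquare$\medskip}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tp}{\mathfrak{t}^\ast_+}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\J}{\mathbf{J}}

\begin{document}
\title{Metric convexity through finite chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Local-to-Global Principle of Birtea, Ortega, and Ratiu for closed maps into complete locally compact length spaces. The required geodesic is found by minimizing a finite sum of distances over a compact set. No quotient of the domain is constructed and no metric or path is lifted. The domain need not be first countable or arcwise connected. We also deduce the convexity theorems for the cylinder valued momentum map.
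\end{abstract}

\section{Introduction}

The convexity theorems of Atiyah~\cite{atiyah}, Guillemin and Sternberg~\cite{gs}, and Kirwan~\cite{kirwan} were first proved with Morse theory. Condevaux, Dazord, and Molino~\cite{cdm} found that, once the local structure of the momentum map is known, what remains is a question of point set topology. Their method was developed by Hilgert, Neeb, and Plank~\cite{hnp} and is known as the Local-to-Global Principle. It is a version for maps of the theorem of Tietze~\cite{tietze} and Nakajima~\cite{nakajima} that a closed, connected, locally convex subset of $\mathbb{R}^n$ is convex.

Birtea, Ortega, and Ratiu extended the principle from proper to closed maps in~\cite{bor0}, and from vector spaces to length spaces in~\cite[Theorem 2.15]{bor}. The second extension gave them convexity theorems for symplectic actions that have only a cylinder valued momentum map. Their proof collapses each component of each fiber to a point. They show that the quotient is Hausdorff, that lengths measured in the target define a metric on it, that this metric induces the quotient topology, and that it is a length metric. Va\u{\i}n\v{s}te\u{\i}n's Lemma then yields local compactness and completeness, and the Hopf-Rinow-Cohn-Vossen Theorem supplies a shortest path in the quotient.

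Several other treatments exist. Zung~\cite{zung} formulates the principle for affine maps of locally convex affine manifolds. Bjorndahl and Karshon~\cite{bk} give an elementary proof for proper maps into convex subsets of $\mathbb{R}^n$ that locally lift segments; they build a distance on the domain and iterate midpoints. Rump and Santoso~\cite{rs} obtain weak convexity under weaker assumptions on the domain and the map, for targets with an axiomatic convexity structure. They use a different quotient and a straightening process based on Zorn's Lemma. We do not pursue that generality.

The purpose of this paper is to prove the whole of~\cite[Theorem 2.15]{bor} without putting any geometry on the domain or on a quotient of it. We cover the part of the domain that lies over a ball by finitely many closed sets, called \textbf{cells}, and take a shortest chain of points in which consecutive points share a cell. A cell need never be used twice, so this is a minimum problem in boundedly many variables. Closedness of the map shows both that the minimum is attained and that the resulting polygon has no corners.

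Cutting the corners of a shortest polygon is a classical way to prove the Tietze-Nakajima Theorem (see~\cite{klee,valentine}), and our chains resemble the strings used for polyhedral complexes in~\cite[Chapter I.7]{bh}. The three topological facts in Lemma~\ref{leaves} are also known; we credit and prove them below. Our contribution is the choice of cells that makes the polygon argument work for closed maps into length spaces.

The paper has two parts. Section~\ref{principle} proves the principle. The only theorems it quotes are the Tietze Extension Theorem and, in the target alone, those of Hopf-Rinow-Cohn-Vossen and Arzel\`a-Ascoli, which enter through a short appendix. Section~\ref{momentum} derives the applications to the cylinder valued momentum map from the same local results as in~\cite{bor}.

\section{Shortest chains for maps with values in length spaces}
\label{principle}

We begin with the terminology. A metric space $(Y,d)$ is a \textbf{length space} if the distance between two points is the infimum of the lengths of the paths joining them. As in~\cite{bor}, infinite distances are allowed. A \textbf{segment} is a distance preserving map from a compact interval into $Y$. A \textbf{geodesic} is a path that is locally a shortest path, and $Y$ is \textbf{uniquely geodesic} if any two points are joined by exactly one geodesic, up to parametrization.

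\begin{definition}
A set $C\subset Y$ is \textbf{convex} if $d$ restricts to a finite length metric on it. It is \textbf{weakly convex} if any two of its points are joined by a geodesic of $Y$ that stays in $C$.
\end{definition}

Let $f:X\to Y$ be continuous. We call the connected components of its fibers \textbf{leaves}. For $S\subset X$ we write $S^\ast$ for the union of the leaves that meet $S$.

\begin{definition}
\label{local}
The map $f$ is \textbf{locally open onto its image}, is \textbf{locally fiber connected}, or has \textbf{local convexity data} if every point of $X$ has, respectively,
\begin{description}
\item[(LOI)] an open neighborhood $U$ such that $f:U\to f(U)$ is open;
\item[(LFC)] a neighborhood that meets at most one leaf of each fiber;
\item[(LCD)] arbitrarily small neighborhoods with convex image.
\end{description}
\end{definition}

Each condition is implied by the one with the same name in~\cite{bor}. \emph{Throughout this section $X$ is a connected normal Hausdorff space, $Y$ is a complete locally compact length space, and $f:X\to Y$ is a continuous closed map with these three properties.}

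Call an open set \textbf{good} if it is as in both (LOI) and (LFC). Both properties pass to open subsets, so the good sets cover $X$. By (LFC) every leaf is open in its fiber. Hence any union of leaves of a single fiber is closed in $X$.

Part (i) of the next lemma is due to Benoist~\cite[Lemma 3.7]{benoist}. Part (ii), with its separation argument, is~\cite[Lemma 2.5(i)]{bor}. The proof of (iii) adapts an argument of Michael~\cite{michael}.

\begin{lemma}
\label{leaves}
Let $S\subset X$.
\begin{description}
\item[(i)] If $S$ is open, so is $S^\ast$.
\item[(ii)] If $S$ is closed, so is $S^\ast$.
\item[(iii)] Every fiber has finitely many leaves.
\end{description}
\end{lemma}

\begin{proof}
\textbf{(i)} Put $O=\Int S^\ast$. If $W$ is good, then $W\cap f^{-1}(f(W\cap O))$ is open by (LOI) and lies in $S^\ast$ by (LFC), so it lies in $O$. Thus, for any leaf $E$, if $W$ meets $E\cap O$ then $W\cap E\subset O$. This shows that $E\cap O$ is closed as well as open in $E$. Every leaf that meets $S\subset O$ therefore lies in $O$, that is, $S^\ast=O$.

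\textbf{(ii)} Let $E\subset f^{-1}(y)$ be a leaf that misses $S$. By normality there are disjoint open sets $A\supset E$ and $B\supset S\cup(f^{-1}(y)\setminus E)$. The set $V=Y\setminus f(X\setminus(A\cup B))$ is open and contains $y$. A leaf over $V$ lies in $A\cup B$, hence in $A$ or in $B$. So $A\cap f^{-1}(V)$ is a neighborhood of $E$ that misses $S^\ast$.

\textbf{(iii)} Suppose that $E_1,E_2,\dots$ are distinct leaves of $f^{-1}(y)$. The function equal to $n$ on $E_n$ and to $0$ on the rest of the fiber is locally constant. By the Tietze Extension Theorem it extends to a continuous $h:X\to\mathbb{R}$. Since $X$ is connected, $E_n$ is not open in $X$, so none of its neighborhoods is contained in the fiber. We can therefore choose $x_n$ with
\[
h(x_n)>n-1,\qquad 0<d(f(x_n),y)<1/n.
\]
By the first inequality the set of all $x_n$ is closed. By the second its image is not, a contradiction.
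\end{proof}

\begin{definition}
A \textbf{cell} is a closed set $P\subset X$ such that the intersection of $P$ with each fiber is empty or a leaf, and any two points of $f(P)$ are joined by a segment in $f(P)$.
\end{definition}

\begin{lemma}
\label{cells}
Every leaf lies in the interior of a cell. If $K\subset Y$ is compact, finitely many cells suffice for all the leaves over $K$.
\end{lemma}

\begin{proof}
Let $x\in X$. By regularity and (LCD), $x$ has a neighborhood $U$ with convex image whose closure lies in a good set. The set $P=(\overline U)^\ast$ is closed by Lemma~\ref{leaves}(ii) and contains at most one leaf of each fiber. Its image is $f(\overline U)=\overline{f(U)}$, so $P$ is a cell by Lemma~\ref{closure}. It contains the open set $(\Int U)^\ast$, which contains the leaf of $x$.

For $y\in K$, choose such a cell for each of the finitely many leaves over $y$. Since $f$ is closed, their interiors cover the preimage of a neighborhood of $y$. Finitely many of these neighborhoods cover $K$, so the interiors of finitely many cells cover $f^{-1}(K)$. Finally, a leaf that meets the interior of a cell $Q$ lies in that interior, because $(\Int Q)^\ast$ is an open subset of $Q$.
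\end{proof}

The next proposition contains the whole passage from local to global.

\begin{proposition}
\label{chain}
If $x,x'\in X$ lie on different leaves, then $f(X)$ contains a geodesic of positive length from $f(x)$ to $f(x')$.
\end{proposition}

\begin{proof}
A \textbf{chain} consists of points $x=x_0,x_1,\dots,x_n=x'$ and cells $P_1,\dots,P_n$ with $x_{i-1},x_i\in P_i$. Writing $y_i=f(x_i)$, we define its length to be the finite number
\[
d(y_0,y_1)+\dots+d(y_{n-1},y_n).
\]
Chains exist, since $X$ is connected and is covered by the interiors of cells. Fix one, of length $R$. The closed ball $K$ of radius $R$ about $f(x)$ is compact by Theorem~\ref{hopf}. Let $\mathcal F$ be a finite family of cells given by Lemma~\ref{cells} for $K$, enlarged by the cells of the fixed chain. From now on we allow only chains with all $P_i\in\mathcal F$ and all $y_i\in K$.

\smallskip
\emph{There is a shortest chain.} If $P_i=P_j$ with $i<j$, we can delete $x_i,\dots,x_{j-1}$ without increasing the length. So it is enough to consider the finitely many sequences $P_1,\dots,P_n$ of distinct cells with $x\in P_1$ and $x'\in P_n$. For each of them the length is a continuous function of $(y_1,\dots,y_{n-1})$, which ranges over
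\[
\prod_{i=1}^{n-1}\bigl(K\cap f(P_i\cap P_{i+1})\bigr).
\]
This set is compact because $f$ is closed. Hence the least length $\ell\le R$ is attained.

Take a chain of length $\ell$ with $n$ as small as possible. Then $y_{i-1}\ne y_i$ for all $i$. Otherwise $x_{i-1}$ and $x_i$ would lie on one leaf, and so in exactly the same cells. For $n=1$ this contradicts the hypothesis, and for $n>1$ one of the two could be deleted. Join $y_{i-1}$ to $y_i$ by a segment in $f(P_i)$ and let $\gamma:[0,\ell]\to f(X)$ be the concatenation. We have $\ell>0$, and $\gamma$ stays in $K$ since $\ell\le R$.

\smallskip
\emph{The path $\gamma$ is a geodesic.} Only the junctions $y_i=\gamma(t_i)$, $0<i<n$, need to be examined. Choose $Q\in\mathcal F$ whose interior contains the leaf of $x_i$. That leaf is all of $P_i\cup P_{i+1}$ over $y_i$, so the closed set
\[
f\bigl((P_i\cup P_{i+1})\setminus\Int Q\bigr)
\]
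misses $y_i$. For small $s>0$ it follows that
\[
\gamma(t_i-s)=f(a),\quad \gamma(t_i+s)=f(b),\qquad\text{with } a\in P_i\cap Q,\ b\in Q\cap P_{i+1}.
\]
Replacing $x_i$ by $a,b$ gives an allowed chain of length $\ell-2s+d(f(a),f(b))$. By minimality $d(f(a),f(b))\ge 2s$, so $\gamma$ is a shortest path on $[t_i-s,t_i+s]$.
\end{proof}

We arrive at the main theorem. It contains~\cite[Theorem 2.15]{bor}, where $X$ is also required to be first countable and arcwise connected.

\begin{theorem}[Local-to-Global Principle]
\label{main}
Let $f:X\to Y$ be a continuous closed map from a connected normal Hausdorff space to a complete locally compact length space. Suppose that $f$ satisfies {\rm (LOI)}, {\rm (LFC)}, and {\rm (LCD)}.
\begin{description}
\item[(i)] The image $f(X)$ is weakly convex.
\item[(ii)] If $Y$ is uniquely geodesic and its distances are finite, then $f(X)$ is convex, the fibers of $f$ are connected, and $f:X\to f(X)$ is open.
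\end{description}
\end{theorem}

\begin{proof}
\textbf{(i)} Points with different images lie on different leaves, so Proposition~\ref{chain} applies.

\textbf{(ii)} Any two points of $Y$ are joined by a segment, by Lemma~\ref{closure} with $C=Y$. By uniqueness the geodesic in (i) is that segment, so $f(X)$ is convex. The only geodesic from a point to itself is constant, so by Proposition~\ref{chain} no fiber has two leaves. Consequently $f(X)\setminus f(S)=f(X\setminus S^\ast)$ for every $S\subset X$. If $S$ is open, this set is closed by Lemma~\ref{leaves}(i).
\end{proof}

\begin{remark}
\normalfont
The same proof works when $Y$ is any convex subset of a Euclidean space in the usual sense, even if it is neither complete nor locally compact. In Proposition~\ref{chain} one takes for $K$ the convex hull of the points $y_i$ of the fixed chain.
\end{remark}

\section{Weak convexity for cylinder valued momentum maps}
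\label{momentum}

We now apply Theorem~\ref{main} to the two situations treated in~\cite[Theorems 3.9 and 3.16]{bor}. The symplectic input is the same as there.

\subsection{Maps into a cylinder}

Let a connected Lie group $G$ act symplectically on a connected paracompact symplectic manifold $(M,\omega)$. The formula $\langle\beta,\xi\rangle=\mathbf{i}_{\xi_M}\omega$, $\xi\in\g$, defines a closed equivariant $\g^\ast$-valued one-form $\beta$. Its periods form a countable subgroup $\Hol\subset\g^\ast$, the \textbf{Hamiltonian holonomy}. \emph{We assume that $\Hol$ is closed}, and hence discrete. A \textbf{cylinder valued momentum map} is a primitive $\K:M\to\g^\ast/\Hol$ of $\beta$.

Give $\g^\ast$ a Euclidean norm and let $\pi:\g^\ast\to\g^\ast/\Hol$ be the projection. If $C\subset\g^\ast$ is closed, convex, and invariant under translation by $\Hol$, the distance
\[
d(\pi(\mu),\pi(\nu))=\min_{h\in\Hol}\|\mu-\nu-h\|
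\]
makes $C/\Hol$ a complete locally compact length space. On small balls $\pi$ preserves distances. Call a continuous map into $\g^\ast$ a \textbf{convex model} if it has convex image and connected fibers and is open onto its image.

\begin{lemma}
\label{model}
Let $f:M\to C/\Hol$ be closed. If every point has an open neighborhood $U$ on which $f=\pi\circ j$ for a convex model $j:U\to C$, then Theorem~\ref{main} applies to $f$.
\end{lemma}

\begin{proof}
The manifold $M$ is normal. Let $N\subset U$ be an open neighborhood of a point $m$. Choose an open ball $B$ about $j(m)$ on which $\pi$ preserves distances and such that $B\cap j(U)\subset j(N)$. Put $W=N\cap j^{-1}(B)$. Then $f$ maps $W$ openly onto the convex set $\pi(B\cap j(U))$, which gives (LOI) and (LCD). Two points of $W$ with the same image under $f$ lie in one fiber of $j$, hence on one leaf of $f$, which gives (LFC).
\end{proof}

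\subsection{The Abelian case}

\begin{theorem}
Suppose that $G$ is Abelian and acts properly, and that $\K$ is closed. Then $\K(M)$ is weakly convex. If $\g^\ast/\Hol$ is uniquely geodesic, then $\K$ has convex image and connected fibers and is open onto its image.
\end{theorem}

\begin{proof}
Fix $m\in M$ and put $\Psi(\xi,\eta)=\omega(\xi_M,\eta_M)(m)$. Split $\g=\g_m\oplus\mathfrak m\oplus\mathfrak q$, where $\g_m$ is the isotropy algebra and $\g_m\oplus\mathfrak m=\ker\Psi$. The Symplectic Slice Theorem~\cite{benoist,slice} identifies a neighborhood of the orbit of $m$ equivariantly with a neighborhood of the zero section in $G\times_{G_m}(\mathfrak m^\ast\times V)$. Here $V$ is a symplectic representation of the compact group $G_m$, with quadratic momentum map $\J_V:V\to\g_m^\ast$. For Abelian $G$, the symplectic form takes on two tangent vectors $(\xi_k,\alpha_k,u_k)$, $k=1,2$, the value
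\[
\langle\alpha_2+\mathbf d\J_V(u_2),\xi_1\rangle-\langle\alpha_1+\mathbf d\J_V(u_1),\xi_2\rangle+\Psi(\xi_1,\xi_2)+\omega_V(u_1,u_2).
\]
Use the coordinates $(\zeta,\rho,v)\mapsto[\exp\zeta,\rho,v]$ near $m$, with $\zeta\in\mathfrak m\oplus\mathfrak q$. Inserting $(\xi,0,0)$ as the first vector shows, as in~\cite[Proposition 3.8]{bor}, that
\[
j(\zeta,\rho,v)=\bigl(\J_V(v),\ \rho+\Psi(\,\cdot\,,\zeta)\bigr)\in\g_m^\ast\oplus(\mathfrak m^\ast\oplus\mathfrak q^\ast)
\]
is a primitive of $\beta$. Thus $\K=\pi\circ(j+c)$ near $m$, for a constant $c$.

The second component of $j$ is linear in $(\zeta,\rho)$. The first is the momentum map $z\mapsto\frac12\sum|z_k|^2\lambda_k$ of a torus representation, which is a convex model on any open ball about the origin (see~\cite{hnp,bk}). So $j+c$ is a convex model on a product of small balls, and Lemma~\ref{model} applies with $C=\g^\ast$.
\end{proof}

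\subsection{The non-Abelian case}

Now let $G$ be compact, with closed positive Weyl chamber $\tp$. Suppose that the action is \textbf{tubewise Hamiltonian}, that is, each orbit has a connected invariant neighborhood on which $\beta$ has a primitive $\J$. By averaging we take $\J$ equivariant.

The coadjoint action of the connected group $G$ preserves the discrete set $\Hol$, so it fixes $\Hol$ pointwise and descends to $\g^\ast/\Hol$. We normalize the additive constant in $\K$ so that $\K$ is equivariant. This is possible because $\K(g\cdot m)-g\cdot\K(m)$ does not depend on $m$, so it suffices to arrange that $\K=\pi\circ\J$ near one orbit.

\begin{theorem}
\label{nonabelian}
If $\K$ is closed, then $\K(M)\cap(\tp/\Hol)$ is weakly convex. If $\tp/\Hol$ is uniquely geodesic, then this set is convex, $\K$ has connected fibers, and $\K$ maps invariant open sets to open subsets of $\K(M)$.
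\end{theorem}

\begin{proof}
The orbit map $q:\g^\ast\to\tp$ commutes with translation by $\Hol$. It induces the orbit map $\bar q:\g^\ast/\Hol\to\tp/\Hol$, which is closed since $G$ is compact. So $f=\bar q\circ\K$ is closed, and $f(M)=\K(M)\cap(\tp/\Hol)$.

Near any orbit $\K=\pi\circ(\J+c)$ with $\pi(c)$ fixed by $G$. Since $G$ is connected and $\Hol$ is discrete, $c$ is fixed too, so $\J+c$ is an equivariant momentum map. Knop~\cite[Theorems 2.2 and 5.1]{knop}, building on Sjamaar~\cite{sjamaar} and on the classical theorem for proper momentum maps, proved that the composite of $q$ with any equivariant momentum map is a convex model on some open neighborhood of each point. Hence Lemma~\ref{model} applies to $f$ with $C=\tp$.

If $\tp/\Hol$ is uniquely geodesic, then $\Hol=\{0\}$, since a nonzero period gives a geodesic loop. By Theorem~\ref{main}(ii), $f$ is a convex model. By~\cite[Theorems 2.2 and 2.6]{knop}, this is equivalent to the three assertions about $\K$.
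\end{proof}

\begin{remark}
\normalfont
The statement of~\cite[Theorem 3.16]{bor} mentions neither the normalization of $\K$ nor the restriction to invariant open sets, but both are needed. A translated coadjoint orbit of $SU(2)$ can meet $\tp$ in exactly two points. The proper momentum map of $SU(2)$ on $T^\ast S^2$ is not open onto its image~\cite[remark after Theorem 2.6]{knop}.
\end{remark}

\section{Appendix: segments in length spaces}

We record the two standard facts used above about a complete locally compact length space $Y$. The first is~\cite[Proposition I.3.7]{bh}, applied to the open and closed set of points at finite distance from the center of the ball.

\begin{theorem}[Hopf-Rinow-Cohn-Vossen]
\label{hopf}
Every closed ball of finite radius in $Y$ is compact.
\end{theorem}

\begin{lemma}
\label{closure}
If $C\subset Y$ is convex, then any two points $p,q\in\overline C$ are joined by a segment in $\overline C$.
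\end{lemma}

\begin{proof}
Choose $p_n\to p$ and $q_n\to q$ with $p_n,q_n\in C$. In particular $d(p,q)<\infty$. Join $p_n$ to $q_n$ by a constant speed path $[0,1]\to C$ of length at most $d(p_n,q_n)+1/n$. These paths are uniformly Lipschitz and lie in one compact ball. By the Arzel\`a-Ascoli Theorem a subsequence converges to a $d(p,q)$-Lipschitz path from $p$ to $q$ in $\overline C$. After rescaling the parameter, such a path is a segment.
\end{proof}

The closure cannot be omitted: the punctured Euclidean plane is convex in the present sense but contains no segment between opposite points. Theorem~\ref{main} therefore holds whether convexity in (LCD) is defined by the length metric or by the existence of segments.

\end{document}
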